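\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title[Triangle packing one vertex at a time]{Triangle packings and Tuza's conjecture in random graphs, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tuza conjectured that the triangles of any graph can be covered by at most $2\nu$ edges, where $\nu$ is the largest number of edge-disjoint triangles. Bennett, Cushman and Dudek, and independently Kahn and Park, proved this for the random graph $G(n,m)$. We give a short proof of their theorem and of the lower bound on $\nu(G(n,m))$ found by the former authors, which we also strengthen. The proof is an induction on $n$. We delete a vertex together with a greedy matching in its neighborhood, and one second moment calculation allows us to treat what remains as a fresh random graph.
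\end{abstract}

\maketitle

\section{Introduction}

Random greedy processes are a standard tool for studying triangles in graphs with about $n^{3/2}$ edges. The triangle-free process~\cite{bohman} and random triangle removal~\cite{BFL} are well-known examples. The hard part of analyzing such a process is usually to show that the evolving graph continues to look random. In this paper we build a triangle packing in a way that lets us replace the evolving graph by a truly random one after every step.

The \emph{triangle packing number} $\nu(G)$ is the largest number of pairwise edge-disjoint triangles in $G$. Let $G(n,m)$ be a uniformly random graph with $n$ vertices and $m$ edges, and let $G(n,p)$ be the binomial random graph. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. When discussing $G(n,m)$ we write
\[
m=kn^{3/2},\qquad p=m\Big/\binom n2,\qquad d=np^2\ge 4k^2,
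\]
so that a typical edge lies in about $d$ triangles.

Refining work of Bennett, Dudek and Zerbib~\cite{BDZ}, Bennett, Cushman and Dudek~\cite{BCD} analyzed the online triangle packing process by tracking degrees and three families of codegree statistics with martingales. For $k<10^{-4}\log\log n$ they obtained a packing of about $\frac13(k-y(k)/2)n^{3/2}$ triangles, where
\[
y'=6e^{-y^2}-4,\qquad y(0)=0.
\]
Kahn and Park~\cite{KP} coupled the triangles near an edge with a branching process. For bounded $d$ they obtained a packing that covers a proportion $1-(1+2d)^{-1/2}$ of the edges, and for $d\to\infty$ they used a variant of Pippenger's theorem. Our bound is expressed through the function
\begin{equation}\label{eq:phi}
\phi(d):=1-\frac{2}{9d^2}\Big[(1+3d)\log(1+3d)-3d\Big],\qquad \phi(0):=0.
\end{equation}

\begin{theorem}\label{thm:main}
Let $G=G(n,m)$, where $m=kn^{3/2}$ and $m/n\to\infty$. Then w.h.p.
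\[
\nu(G)\ \ge\ (1-o(1))\,\phi(d)\,\frac m3\ \ge\ (1-o(1))\,\frac13\left(k-\frac{y(k)}2\right)n^{3/2}.
\]
\end{theorem}

This contains the main theorem of~\cite{BCD} and removes its upper limit on $k$. The hypothesis $m/n\to\infty$ is implicit there and cannot be dropped: if $1\le m=O(n)$, then the bound is positive (and bounded), while $G$ is triangle-free with probability bounded away from zero. For large $d$ our packing misses only an $O(d^{-1}\log d)$ proportion of the edges. The two greedy packings above miss a proportion of order $d^{-1/2}$.

The motivation for these bounds is a conjecture on the \emph{triangle covering number} $\tau(G)$, the least number of edges whose removal destroys all triangles of $G$.

\begin{conjecture}[Tuza~\cite{tuza}]
Every graph $G$ satisfies $\tau(G)\le2\nu(G)$.
\end{conjecture}

Haxell~\cite{haxell} proved the inequality with $66/23$ in place of $2$; see~\cite{wang} for a recent improvement. For random graphs the conjecture was verified in~\cite{BDZ} outside a window of constant values of $k$, and this window was closed in~\cite{BCD} and~\cite{KP}.

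\begin{theorem}[\cite{BCD,KP}]\label{thm:tuza}
For every $m=m(n)$, w.h.p.\ $G=G(n,m)$ satisfies $\tau(G)\le2\nu(G)$.
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:packing} and Theorem~\ref{thm:tuza} in Section~\ref{sec:tuza}. The second inequality in Theorem~\ref{thm:main} is a calculus exercise, which is done in the Appendix and is not needed for Theorem~\ref{thm:tuza}. We use no dynamic concentration, branching process, nibble or computer calculation. The only probabilistic tool beyond first and second moments is the Efron--Stein inequality.

Several ingredients are borrowed. Covering the edges at a vertex by a matching in its neighborhood is a familiar step in design theory (see, e.g.,~\cite{BGKLMO}), and greedy matchings in sparse random graphs were analyzed by Dyer, Frieze and Pittel~\cite{DFP}. The second moment of a likelihood ratio is the usual way to show that a planted structure is undetectable (see, e.g.,~\cite{AV}). Our induction against the solution of a differential equation is in the spirit of Shearer~\cite{shearer}. The cover in Section~\ref{sec:tuza} is a variant of the one in~\cite{KP}, and our treatment of $d\to0$ is essentially that of~\cite{BDZ,KP}. What appears to be new is the recursion of Lemma~\ref{lem:step}.

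\section{Finding a triangle packing by deleting vertices}\label{sec:packing}

\subsection{Outline of the algorithm}
Take a vertex $v$ of $G(n,p)$ and greedily find a matching $M$ in its neighborhood. Each edge of $M$ forms a triangle with $v$, and these triangles are edge-disjoint. Put them in the packing, delete $v$ and the edges of $M$, and repeat.

The neighborhood of $v$ spans a random graph with about $np$ vertices and average degree about $d=np^2$. We will see that $M$ covers a proportion at least $\gamma=d/(1+d)$ of these vertices, up to a negligible error. So one step gains $\gamma np/2$ triangles and multiplies the edge density by $1-\gamma/n$. If the remaining graph were again binomial, the proportion $\phi(d)$ of edges eventually packed would satisfy
\begin{equation}\label{eq:ode}
(2+3d)\phi(d)+(1+3d)\,d\,\phi'(d)=3d.
\end{equation}
The remaining graph is not exactly binomial. However, once we forget where the neighborhood of $v$ was, its distribution is so close to binomial that the expected packing number changes by only $O(n^{1/4})$. This is negligible beside the gain of order $n^{1/2}$.

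\subsection{Preliminaries}
The function $h(d)=d^2(1-\phi(d))$ has derivative $\frac23\log(1+3d)$, so $(1+3d)h'-3h=2d$. This says that the function in~\eqref{eq:phi} does satisfy~\eqref{eq:ode}. Direct integration gives
\begin{equation}\label{eq:int}
1-\phi(d)=\int_0^1\frac{2(1-u)}{1+3du}\,du .
\end{equation}
Hence $\phi$ is smooth and increasing on $[0,\infty)$, tends to $1$, and satisfies $\phi(d)\le d$.

We identify graphs with their edge sets. Adding an edge increases each of $\nu$ and $\tau$ by $0$ or $1$. The Efron--Stein inequality~\cite[Theorem~3.1]{BLM} states that a function $f$ of independent variables has $\Var f\le\frac12\sum_i\E(f-f^{(i)})^2$, where $f^{(i)}$ is its value after the $i$th variable is resampled. Thus
\begin{equation}\label{eq:var}
\Var f(G(n,p))\le\binom n2p\qquad\text{for }f\in\{\nu,\tau\}.
\end{equation}
When $p=m/\binom n2$ we can couple $G(n,m)$ and $G(n,p)$ so that one contains the other. They then differ in at most $\sqrt m$ edges on average. Together with~\eqref{eq:var}, this shows that if $m\to\infty$, then w.h.p.
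\begin{equation}\label{eq:transfer}
f(G(n,m))=\E f(G(n,p))+o(m)\qquad\text{for }f\in\{\nu,\tau\}.
\end{equation}
It therefore suffices to study $F(n,p):=\E\,\nu(G(n,p))$.

\subsection{The greedy matching}
Given a graph with ordered vertices, take the first remaining vertex and \emph{test} its pairs with the other remaining vertices, in order, until an edge is found. If one is found, add it to the matching and discard both ends. Otherwise discard just the first vertex. Continue until no vertex remains. Note that every tested pair which is an edge goes into the matching.

\begin{lemma}\label{lem:greedy}
For $0<p<1$, the greedy matching of $G(\ell,p)$ has expected size at least
\[
\frac\ell2\cdot\frac{(\ell-1)p}{1+(\ell-1)p}.
\]
\end{lemma}

\begin{proof}
Let $u_\ell$ be the expected number of unmatched vertices, and let $q=1-p$. We show by induction that $u_\ell\le b_\ell:=\ell/(1+(\ell-1)p)$. Equality holds for $\ell=0,1$. For $\ell\ge2$, the first round tests no pair of surviving vertices, so
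\[
u_\ell=q^{\ell-1}(1+u_{\ell-1})+(1-q^{\ell-1})u_{\ell-2}\le b_{\ell-2}+q^{\ell-1}(1+b_{\ell-1}-b_{\ell-2}).
\]
With $a=1+(\ell-2)p\ge1$ we have
\[
b_{\ell-1}-b_{\ell-2}=\frac{q}{a(a-p)},\qquad b_\ell-b_{\ell-2}=\frac{2q}{a^2-p^2}.
\]
So it is enough that $a^2-p^2+q(1+p/a)\le2q^{-(\ell-2)}$. The left side is at most $a^2+1$, and $a^2+1\le2e^{a-1}\le2q^{-(\ell-2)}$.
\end{proof}

\subsection{Deleting one vertex}
In this subsection and the next, $D\ge1$ is fixed and implicit constants depend only on $D$.

\begin{lemma}\label{lem:step}
Suppose that $n\ge4D$ and $d=np^2\le D$. Let $\gamma=d/(1+d)$ and $p'=(1-\gamma/n)p$. Then
\[
F(n,p)\ge F(n-1,p')+\frac{\gamma np}{2}-O(n^{1/4}).
\]
\end{lemma}

\begin{proof}
We may assume $p>0$, and we note that $p\le1/2$. Let $G=G(n,p)$, fix a vertex $v$, let $V$ be the set of the other vertices, and put $K=\binom V2$.

\smallskip\noindent\emph{The triangles at $v$.}
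List the neighbors of $v$ in random order, followed by the rest of $V$ in random order. The result is a uniformly random ordering of $V$, independent of $G[V]$. Let $N$ consist of its first $\ell=\lfloor(n-1)p\rfloor$ vertices, and run the greedy algorithm on $G[N]$. Let $Q$ be the set of tested pairs, $M$ the matching, and $H=G[V]\setminus M$. Lemma~\ref{lem:greedy} gives
\begin{equation}\label{eq:mu}
\E|M|\ge\frac{\gamma np}{2}-O(1).
\end{equation}
The expected number of non-neighbors of $v$ in $N$ is $\E(\ell-\deg v)^+\le\sqrt{np}=O(n^{1/4})$. The edges of $M$ that avoid these vertices form triangles with $v$, which are edge-disjoint from each other and from $H$. Hence
\begin{equation}\label{eq:gain}
F(n,p)\ge\E\,\nu(H)+\E|M|-O(n^{1/4}).
\end{equation}

\smallskip\noindent\emph{The remaining graph.}
Given $Q$, no pair of $Q$ lies in $H$, and the other pairs of $K$ lie in $H$ independently with probability $p$. By symmetry $\theta:=\P(e\in Q)$ is the same for all $e\in K$, and $\theta\le\P(e\subseteq N)\le p^2$. So each pair lies in $H$ with probability $r:=p(1-\theta)$, and $\E|M|=(p-r)|K|$. We claim that
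\begin{equation}\label{eq:forget}
|\E\,\nu(H)-F(n-1,r)|=O(n^{1/4}).
\end{equation}

Let $H_0$ be the binomial random graph on $V$ with edge probability $r$, and let $\Lambda(S)=\P(H=S)/\P(H_0=S)$ for $S\subseteq K$. Take an independent copy $(N',Q')$ of $(N,Q)$, and set $\xi_e=p\one_{e\notin Q}$ and $\xi'_e=p\one_{e\notin Q'}$. The law of $H$ is an average of product measures with edge probabilities $\xi_e$. Expanding the square therefore gives
\begin{align*}
\E\,\Lambda(H_0)^2
&=\E\prod_{e\in K}\left(\frac{\xi_e\xi'_e}{r}+\frac{(1-\xi_e)(1-\xi'_e)}{1-r}\right)\\
&=\E\prod_{e\in K}\left(1+\frac{(\xi_e-r)(\xi'_e-r)}{r(1-r)}\right)\le\E e^Z,
\end{align*}
since the factors are nonnegative, where
\[
Z:=\sum_{e\in K}\frac{(\xi_e-r)(\xi'_e-r)}{r(1-r)}
=\frac{p^2}{r(1-r)}\Big(|Q\cap Q'|-\theta|Q|-\theta|Q'|+\theta^2|K|\Big).
\]
By the choice of $r$ and independence, $\E Z=0$.

To bound $|Z|$, let $J=|N\cap N'|$. Then $|Q\cap Q'|\le J^2/2$, each of $\theta|Q|$, $\theta|Q'|$ and $\theta^2|K|$ is at most $D^2/2$, and $p^2/(r(1-r))\le3p$. As $pJ\le p\ell\le D$, we get
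\[
|Z|\le3p(J^2+D^2)\le3D(J+D).
\]
Moreover $\P(J=j)\le\binom\ell j\big(\frac{\ell}{n-1}\big)^j\le D^j/j!$. Using $\E\Lambda(H_0)=1$ and $e^z\le1+z+z^2e^{|z|}$, we conclude that
\[
\Var\Lambda(H_0)\le\E\big[Z^2e^{|Z|}\big]\le9p^2\sum_{j\ge0}\frac{D^j}{j!}(j^2+D^2)^2e^{3D(j+D)}=O(p^2).
\]
Now $\E\nu(H)-\E\nu(H_0)$ is the covariance of $\nu(H_0)$ and $\Lambda(H_0)$. By Cauchy--Schwarz and~\eqref{eq:var}, its absolute value is $O(\sqrt{n^2p\cdot p^2})=O(n^{1/4})$. This proves~\eqref{eq:forget}.

\smallskip\noindent\emph{Conclusion.}
An added edge increases $\nu$ by $0$ or $1$, so $F(n-1,r)\ge F(n-1,p')-(p'-r)^+|K|$. With~\eqref{eq:gain} and~\eqref{eq:forget} this yields
\[
F(n,p)\ge F(n-1,p')+\min\{p-r,\;p-p'\}\,|K|-O(n^{1/4}).
\]
Both $(p-r)|K|$ and $(p-p')|K|$ are at least $\gamma np/2-O(1)$, the first by~\eqref{eq:mu} and the second by the definition of $p'$.
\end{proof}

\subsection{Solving the recursion}

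\begin{lemma}\label{lem:mean}
If $np^2\le D$, then $F(n,p)\ge\Phi(n,p)-O(n^{5/4})$, where $\Phi(n,p):=\frac16n^2p\,\phi(np^2)$.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:step},
\[
(n-1)^2p'=n^2p\left(1-\frac{2+\gamma}{n}+O(n^{-2})\right),\qquad
(n-1)p'^2=d\left(1-\frac{1+2\gamma}{n}+O(n^{-2})\right).
\]
Taylor's theorem and~\eqref{eq:ode} give
\[
\Phi(n,p)-\Phi(n-1,p')=\frac{np}{6}\Big[(2+\gamma)\phi(d)+(1+2\gamma)d\,\phi'(d)\Big]+O(1)=\frac{\gamma np}{2}+O(1).
\]
So by Lemma~\ref{lem:step}, the value of $\Phi-F$ at $(n,p)$ exceeds its value at $(n-1,p')$ by at most $O(n^{1/4})$. Since $(n-1)p'^2\le D$, we can iterate until fewer than $4D$ vertices remain, at which point $\Phi-F=O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
Passing to subsequences, we may assume that $d\to d_0\in[0,\infty]$. If $0<d_0<\infty$, the first inequality follows from Lemma~\ref{lem:mean} and~\eqref{eq:transfer}.

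Suppose $d_0=\infty$. Fix $D\ge1$ and let $j=\lfloor\sqrt{d/D}\rfloor$, so that $D\le n(p/j)^2\le4D$ for large $n$. Coloring the edges at random with $j$ colors splits $G(n,p)$ into $j$ edge-disjoint graphs, each distributed as $G(n,p/j)$. By Lemma~\ref{lem:mean}, applied with $4D$,
\[
F(n,p)\ge jF(n,p/j)\ge(\phi(D)-o(1))\,\frac m3 .
\]
As $D$ is arbitrary, \eqref{eq:transfer} shows that w.h.p.\ $\nu(G)\ge(1-o(1))m/3$.

Suppose $d_0=0$. Let $X$ count the triangles of $G$, and let $Y$ count the pairs of triangles with a common edge. Then
\begin{equation}\label{eq:XY}
X-Y\le\nu(G)\le\tau(G)\le X.
\end{equation}
Any $i$ given pairs are all edges of $G$ with probability at most $p^i$, and for fixed $i$ this is asymptotically exact. Put $\lambda=\binom n3p^3\sim dm/3$, which tends to infinity because $m/n$ does. Then
\[
\E X\sim\lambda,\qquad \E Y\le n^4p^5=O(d\lambda),\qquad \E X^2\le\lambda^2+\lambda+2\E Y.
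\]
By the inequalities of Chebyshev and Markov, w.h.p.\ $X\sim\lambda$ and $Y=o(\lambda)$. Thus w.h.p.\ $\nu(G)\sim\tau(G)\sim dm/3$, which suffices since $\phi(d)\le d$.

Finally, $\phi(d)\ge\phi(4k^2)\ge1-y(k)/(2k)$ by Lemma~\ref{lem:compare}. This is the second inequality.\qed

\section{Proof of Theorem~\ref{thm:tuza}}\label{sec:tuza}

Again we may assume that $d\to d_0\in[0,\infty]$, and that either $m/n\to\infty$ or $m=O(n)$. If $m=O(n)$, then $\E Y\le n^4p^5=o(1)$, so w.h.p.\ $\tau(G)=\nu(G)$ by~\eqref{eq:XY}. If $m/n\to\infty$ and $d_0=0$, we have just seen that w.h.p.\ $\tau(G)\sim\nu(G)$. Every graph has a bipartite subgraph with at least half of its edges, so $\tau(G)\le m/2$. With Theorem~\ref{thm:main}, this settles the case $d_0\ge6$, once we note that $\log19<3$ and hence
\begin{equation}\label{eq:six}
1-\phi(6)=\frac{19\log19-18}{162}<\frac{39}{162}<\frac14 .
\end{equation}
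For $0<d_0<6$ we will show that
\begin{equation}\label{eq:two}
\phi(d_0)>\frac{d_0}{d_0+2}\qquad\text{and w.h.p.}\qquad\tau(G)\le\left(\frac23\cdot\frac{d_0}{d_0+2}+o(1)\right)m.
\end{equation}
By Theorem~\ref{thm:main}, this completes the proof.

\smallskip\noindent\emph{The first inequality.}
Let $L=1-\phi$. Differentiating~\eqref{eq:int} and applying Cauchy--Schwarz gives $2(L')^2\le LL''$, so $1/L$ is concave. It equals $1$ at $0$, and it exceeds $4$ at $6$ by~\eqref{eq:six}. Hence $1/L(d_0)>1+d_0/2$, as required.

\smallskip\noindent\emph{The second inequality.}
Color the vertices of $G(n,p)$ red or blue by independent fair coins. Call a monochromatic edge \emph{safe} if its ends have no common neighbor of the other color. Delete all monochromatic edges that are not safe, and one edge from each triangle made of three safe edges. No triangle survives, since a triangle that uses both colors contains a monochromatic edge that is not safe.

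A given monochromatic edge is safe with probability $(1-p^2/2)^{n-2}$. The edges of a given monochromatic triangle are all safe if and only if no vertex of the other color has two or more neighbors in it. So, writing $x=d_0/2$,
\begin{align*}
\E\,\tau(G(n,p))&\le\frac m2\left[1-\Big(1-\frac{p^2}2\Big)^{n-2}\right]+\frac14\binom n3p^3\Big(1-\frac{3p^2-2p^3}{2}\Big)^{n-3}\\
&=\frac m6\big(3-3e^{-x}+xe^{-3x}+o(1)\big).
\end{align*}
By~\eqref{eq:transfer}, it remains to check that $3-3e^{-x}+xe^{-3x}\le4x/(1+x)$, or equivalently that
\[
(3-x)e^x+x(1+x)e^{-2x}\le3+3x.
\]
The first term is $\sum_{j\ge0}(3-j)x^j/j!\le3+2x+x^2/2-x^4/24$, and the second is at most $xe^{-x}$. So we only need $e^{-x}\le1-x/2+x^3/24$. For $x\le4/3$, convexity and $e^{-4/3}<1/3$ give $e^{-x}\le1-x/2$. For $x\ge4/3$ we have $e^{-x}<1/3$, and $1/3$ is the minimum of $1-x/2+x^3/24$ on $[0,\infty)$. This proves~\eqref{eq:two}.\qed

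\section{Concluding remarks}

The proof of~\eqref{eq:forget} uses nothing about $\nu$ except the variance bound~\eqref{eq:var}. The same estimate therefore holds for every graph parameter that changes by at most $1$ when an edge is added, and it may be useful for other packing problems.

We chose the matching algorithm for its simplicity, and a better one should improve $\phi$. Bennett, Cushman and Dudek~\cite{BCD} conjectured that for random graphs the constant $2$ can be replaced by any constant greater than $3/2$. The bounds given here do not settle this.

\appendix
\section{Calculations}

\begin{lemma}\label{lem:compare}
For every $k>0$ we have $\phi(4k^2)\ge1-y(k)/(2k)$.
\end{lemma}

\begin{proof}
We place an algebraic function between the two sides. For $0\le x<1$ let
\[
A=x-\frac{x^2}2-\frac{x^3}5\ge0,\qquad B=1-\frac{3x^2}5+\frac{x^3}5>0.
\]
The map $x\mapsto A/(1-x)^2$ has derivative $B/(1-x)^3$, so it has a smooth inverse $\chi:[0,\infty)\to[0,1)$. With $x=\chi(d)$ we have
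\[
d=\frac{A}{(1-x)^2},\qquad d\,\chi'(d)=\frac{(1-x)A}{B}.
\]
Substituting these expressions gives
\[
3d-(2+3d)\chi-(1+3d)\,d\,\chi'=\frac{x^4(45+6x-24x^2)}{100(1-x)B}\ge0.
\]
By~\eqref{eq:ode}, the left side equals $\frac{(1+3d)^2}{d}$ times the derivative of $\frac{d^2(\phi-\chi)}{1+3d}$. The latter function vanishes at $0$, so $\phi\ge\chi$.

Next let $w(k)=2k(1-\chi(4k^2))$ and $x=\chi(4k^2)$. Then $w^2=A$ and $w'/2=1-x-2(1-x)A/B$. Since $e^{-A}\ge(2-A)/(2+A)$,
\[
3e^{-w^2}-2-\frac{w'}2\ \ge\ x+\frac{2(1-x)A}{B}-\frac{6A}{2+A}
=\frac{3x^3(5-15x+18x^2-x^3-2x^4)}{50B(2+A)}.
\]
The polynomial in parentheses is at least $5(1-3x+3x^2)>0$. Thus $w'\le6e^{-w^2}-4$ and $w(0)=0$. As $6e^{-w^2}-4$ is a Lipschitz function of $w$, the comparison principle for differential equations gives $w\le y$. Therefore $\phi(4k^2)\ge\chi(4k^2)\ge1-y(k)/(2k)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} E.~Arias-Castro and N.~Verzelen, \emph{Community detection in dense random networks}, Ann. Statist. \textbf{42} (2014), 940--969.

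\bibitem{BGKLMO} B.~Barber, S.~Glock, D.~K\"uhn, A.~Lo, R.~Montgomery and D.~Osthus, \emph{Minimalist designs}, Random Structures Algorithms \textbf{57} (2020), 47--63.

\bibitem{BCD} P.~Bennett, R.~Cushman and A.~Dudek, \emph{Closing the random graph gap in Tuza's conjecture through the online triangle packing process}, arXiv:2007.04478.

\bibitem{BDZ} P.~Bennett, A.~Dudek and S.~Zerbib, \emph{Large triangle packings and Tuza's conjecture in sparse random graphs}, Combin. Probab. Comput. \textbf{29} (2020), 757--779.

\bibitem{bohman} T.~Bohman, \emph{The triangle-free process}, Adv. Math. \textbf{221} (2009), 1653--1677.

\bibitem{BFL} T.~Bohman, A.~Frieze and E.~Lubetzky, \emph{Random triangle removal}, Adv. Math. \textbf{280} (2015), 379--438.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{DFP} M.~Dyer, A.~Frieze and B.~Pittel, \emph{The average performance of the greedy matching algorithm}, Ann. Appl. Probab. \textbf{3} (1993), 526--552.

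\bibitem{haxell} P.~Haxell, \emph{Packing and covering triangles in graphs}, Discrete Math. \textbf{195} (1999), 251--254.

\bibitem{KP} J.~Kahn and J.~Park, \emph{Tuza's conjecture for random graphs}, Random Structures Algorithms \textbf{61} (2022), 235--249.

\bibitem{shearer} J.~B.~Shearer, \emph{A note on the independence number of triangle-free graphs}, Discrete Math. \textbf{46} (1983), 83--87.

\bibitem{tuza} Zs.~Tuza, \emph{Conjecture}, in: Finite and Infinite Sets (Eger, 1981), Colloq. Math. Soc. J\'anos Bolyai \textbf{37}, North-Holland, 1984, p.~888.

\bibitem{wang} S.~Wang, \emph{A bound below 2.8 for Tuza's conjecture}, arXiv:2609.13831.

\end{thebibliography}
\end{document}
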